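# Radical filtrations of tensor representations and the Penkov–Styrkas rigidity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penkov and Styrkas computed the socle filtrations of the indecomposable summands of the tensor representations of $\mathfrak{gl}_\infty$, $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$. They conjectured that these are also the radical filtrations. We show that the conjecture fails from tensor rank six on, and we determine exactly which summands satisfy it, for all four Lie algebras. In an explicit range we also compute the radical layers by finite-rank branching rules.

## 1. Results

We work over $\mathbb C$. The box $(i,j)$ of a Young diagram lies in row $i$ and column $j$, and its *content* is $j-i$. A *corner* is a removable box. We write $c^\lambda_{\mu\nu}$ for Littlewood–Richardson coefficients and $(M:L)$ for composition multiplicities.

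### Previous work

Penkov and Styrkas [PS] proved the following.

- The indecomposable summands of $V^{\otimes p}\otimes V_*^{\otimes q}$ over $\mathfrak{gl}_\infty$ or $\mathfrak{sl}_\infty$ are the modules $I_{\lambda,\mu}=S_\lambda V\otimes S_\mu V_*$. Those of $V^{\otimes d}$ over $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$ are the modules $I_\lambda=S_\lambda V$.
- Their socles $L_{\lambda,\mu}$ and $L_\lambda$ are simple.
- The submodule $\operatorname{soc}^t$ is the joint kernel of all $t$-fold contractions. The $(r+1)$-st socle layer consists of the constituents whose tensor rank is lower by $2r$.

They conjectured that every summand is *rigid*, meaning that its socle and radical filtrations coincide. They verified this in tensor rank at most 4.

Dan-Cohen, Penkov and Serganova [DPS] and Sam and Snowden [SS] showed that these summands are the indecomposable injectives in the category of tensor modules, and computed the Ext groups between simple modules. Penkov and Serganova [PSe] extended the socle results to Mackey Lie algebras.

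The strongest result on radical filtrations that I know is due to Penkov and Zadunaisky [PZ]. They compute the radical filtrations of Pieri-type tensor products over $\mathfrak{gl}_\infty$ and decide their rigidity. Those modules are multiplicity free. They include $I_{\lambda,\mu}$ when $\lambda$ or $\mu$ is a single row or column.

### New results

For a box $b=(r,s)$, let $\lambda^b$ be the partition formed by the boxes $(i,j)\in\lambda$ with $i\ge r$ and $j\ge s$.

**Definition.** Let $\kappa\subseteq\lambda$. We say that $\lambda$ *shields* $\kappa$ if $c^\kappa_{\sigma,\lambda^b}=0$ for every corner $b$ of $\kappa$ and every partition $\sigma$ containing $b$.

A rectangle is always shielded. Suppose $\kappa$ has exactly two corners $(r,s)$ and $(r',s')$, with $r<r'$. Removing the rectangle spanned by either corner leaves a rectangle, and therefore

$$\lambda\text{ shields }\kappa\iff (r',s)\in\lambda,\ \text{ or both }(r,s+s'),\,(r+r',s')\in\lambda. \tag{1}$$

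**Theorem A.** Let $\kappa=\lambda\cap\mu$ have corners $b_i=(r_i,s_i)$, with $r_1<\dots<r_c$. The $\mathfrak{gl}_\infty$- or $\mathfrak{sl}_\infty$-module $I_{\lambda,\mu}$ is rigid if and only if, after possibly interchanging $\lambda$ and $\mu$, one of the following holds.

- **(A1)** $\lambda$ shields $\kappa$.
- **(A2)** For some $0<i<c$, we have $(r_{i+1},s_i)\in\mu$, and $T_t\lambda$ shields $T_t\kappa$ for both $t=r_{i+1}-r_i$ and $t=s_{i+1}-s_i$. Here $T_t$ lengthens each of the first $r_i$ rows by $t$ and shortens each of the first $s_{i+1}$ columns by $t$.
- **(A3)** We have $c\ge2$ and $(r_1,s_1+s_c),(r_1+r_c,s_c)\in\mu$. Moreover $T\lambda$ shields $T\kappa$, both when $T$ deletes the first $r_1$ rows and when $T$ deletes the first $s_c$ columns.

**Theorem B.** Let $m_j$ be the number of parts of $\lambda$ equal to $j$. The $\mathfrak{so}_\infty$-module $I_\lambda$ is rigid if and only if one of the following holds.

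- **(B1)** All parts lie in $\{1,2s-1,2s,2s+1\}$ for some $s\ge1$.
- **(B2)** All parts lie in $\{1,2,3,2t+1\}$ for some $t\ge2$, and $m_1\ge m_{2t+1}$.
- **(B3)** The set of parts is $\{1,3,5,7\}$, and $m_1\ge m_7$.

Over $\mathfrak{sp}_\infty$ the same criterion applies to the transposed partition $\lambda'$.

**Corollary.** The conjecture holds for $V^{\otimes p}\otimes V_*^{\otimes q}$ exactly when $\min(p,q)\le2$. It holds for $V^{\otimes d}$ over $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$ exactly when $d\le5$.

Indeed, (A1) and (B1) cover these ranges. Outside them, the pair $(p-1,1),(q-1,1)$ and the partition $(d-2,2)$ fail the criteria.

For the third theorem, let $G$ be $GL_n$, $O_n$ or $Sp_n$ ($n$ even), according to the type. Write $I^{(n)}$ and $L^{(n)}$ for the $G$-modules obtained by using $\mathbb C^n$ in place of $V$. Thus $L^{(n)}$ is a space of traceless tensors, and is irreducible or zero. For an irreducible $G$-module $F$, let $\deg F$ be the least tensor rank in which $F$ occurs.

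**Theorem C.** Let $I=I_{\lambda,\mu}$ or $I_\lambda$, where the partitions have at most $n$ rows. Let $L=L_{\alpha,\beta}$ or $L_\alpha$ have tensor rank $a$ and injective hull $I_L$. Suppose that $\alpha_1\le\lambda_n$ or, in the linear case, that $\beta_1\le\mu_n$. Then for all $t\ge0$,

$$(\operatorname{rad}^tI/\operatorname{rad}^{t+1}I:L)=\sum_{\deg F=a-2t}(I^{(n)}:F)\,(I_L^{(n)}:F).$$

If $\lambda_1\le\lambda_n+\mu_n$ in the linear case, or $\lambda_1\le2\lambda_n$ in the other cases, then the whole cosocle is

$$I/\operatorname{rad}I\cong\bigoplus_{L^{(n)}\neq0}L^{\oplus(I^{(n)}:L^{(n)})}.$$

For example, $I_{(2m,m),(2m,m)}$ has cosocle $\bigoplus_{j=0}^mL_{(j),(j)}$. So the cosocle can meet arbitrarily many socle layers, whereas the conjecture allows only one.

For non-rigid summands outside the range of Theorem C, I do not obtain a closed formula for the radical layers. Proposition 1 describes them in all cases in terms of symmetric groups.

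## 2. Reduction to symmetric groups

We use two facts from [DPS, SS]. The tensor powers are injective tensor modules. Homomorphisms between them have a basis of *diagrams*, each of which contracts some disjoint pairs of factors and permutes the rest. Tensor powers have the same submodules over $\mathfrak{gl}_\infty$ and $\mathfrak{sl}_\infty$, so we treat these two together.

Write $[\theta]$ for the Specht module of a skew shape $\theta$. It is simple over the degenerate affine Hecke algebra, which acts through permutations and Jucys–Murphy elements. The latter act on Young's basis by contents [Ch, OV]. In particular, each Young basis vector generates $[\theta]$ under the symmetric group alone.

**Linear case.** Put $M_0=[\lambda]\otimes[\mu]$ and $\kappa=\lambda\cap\mu$. Let $B_r$ be the diagonal $\mathfrak S_r$, and let $G_r$ be the product of the two symmetric groups on the letters greater than $r$. The *$r$-th pair* consists of the two letters $r$.

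**Orthogonal case.** Put $M_0=[\lambda]$ and $\kappa_i=\lfloor\lambda_i/2\rfloor$. The $r$-th pair is $\{2r-1,2r\}$. Let $B_r\subset\mathfrak S_{2r}$ be the stabilizer of the set of the first $r$ pairs, and let $G_r$ be the symmetric group on the letters greater than $2r$.

Set $M_r=M_0^{B_r}$ and $k=|\kappa|$. Then $M_0\supseteq\dots\supseteq M_k\ne0=M_{k+1}$. In the two cases respectively,

$$M_r=\bigoplus_{\gamma\subseteq\kappa,\ |\gamma|=r}[\lambda/\gamma]\otimes[\mu/\gamma],\qquad M_r=\bigoplus_{\gamma\subseteq\kappa,\ |\gamma|=r}[\lambda/2\gamma]. \tag{2}$$

In the symplectic case contractions are alternating, so $B_r$-invariants are replaced by sign-isotypic vectors. Tensoring with the sign character gives the orthogonal case for $\lambda'$. This accounts for the last sentence of Theorem B.

We write $G_rN$ for the span of the $G_r$-translates of a subspace $N$.

**Proposition 1.** Let $L$ be simple, of tensor rank $2r$ less than that of $I$. Let $[L]$ be the simple $G_r$-module with the same label. Then
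$$(\operatorname{rad}^tI:L)=(G_rM_{r+t}:[L]).$$

*Proof.* Let $\mathbf T=\bigoplus_L I_L\otimes[L]$ be the tensor power reached by $r$ contractions. The diagram basis gives $\operatorname{Hom}(I,\mathbf T)=M_r^*$. Composing with the contraction of the next $t$ pairs is the restriction map $M_r^*\to M_{r+t}^*$.

A homomorphism kills $\operatorname{rad}^tI$ exactly when its image lies in $\operatorname{soc}^t\mathbf T$, that is, when all $t$-fold contractions kill it. Hence $\operatorname{Hom}(I/\operatorname{rad}^tI,\mathbf T)=(M_r/G_rM_{r+t})^*$. Finally, $\dim\operatorname{Hom}(N,I_L)=(N:L)$ by injectivity. ∎

Thus $I$ is rigid if and only if $G_{r-1}M_r=M_{r-1}$ for $1\le r\le k$. If $k=0$ then $I$ is simple. Otherwise only the last of these equations matters.

**Lemma 2.** If $k\ge1$, then $I$ is rigid if and only if $G_{k-1}M_k=M_{k-1}$.

*Proof.* Suppose $G_rM_{r+1}=M_r$, where $1\le r<k$. We deduce $G_{r-1}M_r=M_{r-1}$. Let $X$ denote the Jucys–Murphy elements of the $r$-th pair, and $Y$ those of all later letters.

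By (2), $M_{r-1}$ is a sum of pairwise non-isomorphic simple modules over $G_{r-1}\mathbb C[X,Y]$. The subspace $M_r$ projects nontrivially to each of them. This is clear in the linear case. In the orthogonal case it is the Schur–Weyl dual of the inclusion $S_{2\gamma}W\cdot S^2W\supseteq S_{2(\gamma+\square)}W$ in $\operatorname{Sym}(S^2W)$ [Ab]. Since $Y$ preserves $M_r$, we get $M_{r-1}=\bigcup_jF_j$, where

$$F_j=G_{r-1}\mathbb C[X]_{\le j}M_r=G_{r-1}\mathbb C[X]_{\le j}M_{r+1}.$$

The second equality holds because $G_r$ commutes with $X$.

Let $\sigma\in G_{r-1}\cap B_{r+1}$ interchange the $r$-th and $(r+1)$-st pairs. Take $v\in M_{r+1}$ and $f$ of degree $j\ge1$. The Hecke relations give
$$f(X)v=f(X)\sigma v\in\sigma\,\mathbb C[Y]v+F_{j-1}\subseteq F_{j-1}.$$
Hence $M_{r-1}=F_0=G_{r-1}M_r$. ∎

Let $D$ be a box or domino that can be added to the inner side of a skew shape $\theta$. Inclusion of Young bases extends to a surjection

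$$\pi_D:\ U=\operatorname{Ind}([D]\otimes[\theta])\longrightarrow[D\cup\theta].$$

Fix an invariant inner product on $[\theta]$ and put $U_D=(\ker\pi_D)^\perp\cong[D\cup\theta]$. The map to the direct sum given by several $\pi_D$ is onto exactly when the $U_D$ are *independent*, meaning that their sum is direct. Lemma 2 and (2) now give the following.

**Criterion.**

- In the linear case, let $U_i\subseteq U$ and $U_i'\subseteq U'$ be the subspaces attached to $D=b_i$ and to $\theta=\lambda/\kappa$ and $\theta=\mu/\kappa$ respectively. Then $I_{\lambda,\mu}$ is rigid if and only if the $U_i\otimes U_i'$ are independent.
- In the orthogonal case, let $\theta=\lambda/2\kappa$. Then $I_\lambda$ is rigid if and only if the $U_D$ are independent, where $D$ runs over the doubled corners of $\kappa$.

## 3. Proof of Theorem C

We let the form vary, as in [SS]. Let $\tilde G=GL_n\times GL_n$ in the linear case and $\tilde G=GL_n$ otherwise. Let $Y$ be the space of all $n\times n$ pairings, symmetric forms or alternating forms, according to the type. Its open orbit is $\tilde G/G$.

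Since $\lambda,\mu$ have at most $n$ rows, the diagram basis and Schur–Weyl duality give, for any tensor power $\mathbf T$,

$$\operatorname{Hom}(I,\mathbf T)=\operatorname{Hom}_{\tilde G}(I^{(n)},\mathbb C[Y]\otimes\mathbf T^{(n)})\subseteq\operatorname{Hom}_{\tilde G}(I^{(n)},\mathbb C[\tilde G/G]\otimes\mathbf T^{(n)})=\operatorname{Hom}_G(I^{(n)},\mathbf T^{(n)}).$$

This injection evaluates diagrams on $\mathbb C^n$. It therefore commutes with permutations and contractions.

The subalgebra $\mathbb C[Y]$ is the sum of the polynomial constituents of $\mathbb C[\tilde G/G]$. If $S_\lambda\mathbb C^n\subset V_\gamma\otimes S_\alpha\mathbb C^n$, then $\lambda-\gamma$ is a weight of $S_\alpha\mathbb C^n$, so $\gamma_n\ge\lambda_n-\alpha_1$. The same holds for $\mu,\beta$. Under our hypothesis the injection is therefore bijective on the summand $I_L$ of $\mathbf T$.

In finite rank, the joint kernel of the $t$-fold contractions on tensors of rank $a$ is the sum of the isotypic components with $\deg F>a-2t$. These components are clearly killed. By the first fundamental theorem of invariant theory, the others lie in the span of the images of the adjoints of the contractions, which is orthogonal to the kernel. Hence

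$$(I/\operatorname{rad}^tI:L)=\dim\operatorname{Hom}(I,\operatorname{soc}^tI_L)\le\sum_{\deg F>a-2t}(I^{(n)}:F)(I_L^{(n)}:F)$$

for every $L$, with equality under our hypothesis. Taking differences proves the first formula.

Under the hypotheses of the second formula, every $L^{(n)}$ occurring in $I^{(n)}$ has $\alpha_1\le\lambda_n$. In the linear case this holds because $\alpha_1\le\max(0,\lambda_1-\mu_n)$. In the other cases, factoring out $\det^{\lambda_n}$ gives $\alpha_1\le\max(1,\lambda_1-\lambda_n)$; the case $\lambda=\varnothing$ is trivial. The displayed inequality excludes all other $L$ from the cosocle. ∎

## 4. Shielding and independence

**Proposition 3.** Let $\varnothing\ne\kappa\subseteq\lambda$. The subspaces $U_1,\dots,U_c$ attached to $\lambda/\kappa$ are independent if and only if $\lambda$ shields $\kappa$.

We first record a monotonicity property.

**(M)** *If a subfamily of the $U_i$ is independent for $\lambda$, then it is independent for every $\tilde\lambda\supseteq\lambda$.*

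Indeed, the image of the joint map $(\pi_{b_i})$ for $\tilde\lambda$ contains $\bigoplus_i[b_i\cup\lambda/\kappa]\otimes[\tilde\lambda/\lambda]$, and this subspace generates the target.

Define a polynomial functor $C_{\kappa,\alpha}(W)$ as the cokernel of

$$S_\kappa W\otimes S_{\alpha/\square}W\to S_{\kappa/\square}W\otimes W\otimes S_{\alpha/\square}W\to S_{\kappa/\square}W\otimes S_\alpha W, \tag{3}$$

which is comultiplication followed by multiplication. Let $n^\lambda_{\kappa\alpha}$ be the multiplicity of $S_\lambda W$ in $C_{\kappa,\alpha}(W)$.

The joint map $(\pi_{b_i})_{1\le i\le c}$ is the natural map
$$\operatorname{Ind}\operatorname{Hom}_{\mathfrak S_k}([\kappa],[\lambda])\to\operatorname{Hom}_{\mathfrak S_{k-1}}([\kappa],[\lambda]).$$
Replacing $[\lambda]$ by $W^{\otimes|\lambda|}$ and taking $[\alpha]$-multiplicity spaces gives (3). Therefore *the $U_i$ are dependent exactly when $n^\lambda_{\kappa\alpha}\ne0$ for some $\alpha$.*

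**Lemma 4.** Let $\lambda,\kappa,\alpha$ be any partitions with $n^\lambda_{\kappa\alpha}\ne0$.

1. We have $\kappa\not\subseteq\alpha$.
2. For every addable box $b$ of $\alpha$, with at most one exception, some $\lambda^+\supset\lambda$ satisfies $n^{\lambda^+}_{\kappa,\alpha+b}\ne0$. The exceptional box, if there is one, is a corner of $\kappa$.

*Proof.* Let $\mathbb V=Z\oplus E$ with $\dim Z=\dim E=N\gg0$, and choose bases $z_l$ and $e_a$. We work in parabolic category $\mathcal O$ for $\mathfrak{gl}(\mathbb V)$ and the stabilizer of $Z$. Let $\Delta(\kappa,\alpha)$ be the parabolic Verma module induced from $S_\kappa Z\otimes S_\alpha E\otimes(\det E)^N$.

In the notation of [BS3], its weight has a $\vee$ at each integer $\kappa_i-i+1$ and a $\wedge$ at each integer $\alpha_i-i+1$. A vertex carrying both labels is written $\times$, and one carrying neither is written $\circ$. We use three results of Brundan and Stroppel.

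- Each block component of tensoring with a finite-dimensional module is a sum of functors $G^t$. Here $t$ is a crossingless matching from the source block (top) to the target block (bottom) [BS3, Theorems 1.1, 1.2].
- The module $G^t\Delta(\gamma)$ is filtered by the $\Delta(\nu)$ for which $\nu t\gamma$ is oriented. If it is nonzero, its head is simple, labelled by the $\nu$ in which every cap of $t$ reads $\vee\wedge$ [BS2, Theorem 4.5].
- If the composite of $t$ and $t'$ can be oriented, then $G^tG^{t'}$ is a nonzero sum of copies of $G^u$, where $u$ is the composite with circles removed [BS2, §3].

The modules $\Delta(\square,\varnothing)$ and $\Delta(\varnothing,\square)$ have weights $\wedge\vee$ and $\vee\wedge$. They are the only Verma modules in their block. Let $E_{al}$ be the matrix unit sending $z_l$ to $e_a$. A direct check shows that the vectors $\sum_lE_{al}\otimes z_l$ are killed by the nilradical. So $e_a\mapsto\sum_lE_{al}\otimes z_l$ defines a nonzero map $\Delta(\varnothing,\square)\to\Delta(\square,\varnothing)$. The target has length two, so the cokernel $X$ is the simple module of weight $\wedge\vee$.

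Tensor this presentation with $S_\lambda\mathbb V$ and take coinvariants under the $E_{al}$. Up to sign and the twist by $(\det E)^N$, we get the cokernel of
$$S_\lambda\mathbb V\otimes E\to S_\lambda\mathbb V\otimes Z,\qquad f\otimes e_a\mapsto\sum_lE_{al}f\otimes z_l.$$
On $\operatorname{Sym}(W\otimes\mathbb V)=\bigoplus_\lambda S_\lambda W\otimes S_\lambda\mathbb V$, this map induces (3) on the multiplicity space of $S_\kappa Z\otimes S_\alpha E$. Coinvariants compute homomorphisms into dual Verma modules, and $X\otimes S_\lambda\mathbb V$ is self-dual. Therefore

$$n^\lambda_{\kappa\alpha}=\dim\operatorname{Hom}\big(\Delta(\kappa,\alpha)\otimes S_\lambda\mathbb V^*,\,X\big).$$

Choose a summand $G^t$ of $-\otimes S_\lambda\mathbb V^*$ with $\operatorname{Hom}(G^t\Delta(\kappa,\alpha),X)\ne0$. By the description of heads, $t$ has no cap. So $t$ has two line segments, ending at top vertices $p<q$ labelled $\wedge$ and $\vee$. All other top vertices labelled $\wedge$ or $\vee$ are joined by oriented cups.

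Consequently there are equally many $\vee$'s and $\wedge$'s to the right of $q$. Writing $q=\kappa_r-r+1$, we obtain $\alpha_r<\kappa_r$. This proves part 1. If $q=p+1$, then $(r,\kappa_r)$ is a corner of $\kappa$ and is addable to $\alpha$. We declare it exceptional.

Let $b$ be any other addable box of $\alpha$, and let $j$ be its content. Let $\mathcal E$ be the component of $-\otimes\mathbb V^*$ from the block of $(\kappa,\alpha+b)$ to that of $(\kappa,\alpha)$.

If $\kappa$ has no corner of content $j$, then $\mathcal E\Delta(\kappa,\alpha+b)=\Delta(\kappa,\alpha)$.

Otherwise the vertices $j,j+1$ read $\wedge\vee$ for $(\kappa,\alpha)$ and $\circ\times$ for $(\kappa,\alpha+b)$. Then $\mathcal E=G^{t'}$, where $t'$ consists of vertical lines and one cap joining $j,j+1$ [BS3]. The given weights orient the composite $u$ of $t$ and $t'$. Since $(p,q)\ne(j,j+1)$, the matching $u$ still has two line segments. So $G^u\Delta(\kappa,\alpha+b)=\Delta(\square,\varnothing)$.

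In both cases $\Delta(\kappa,\alpha+b)\otimes\mathbb V^*\otimes S_\lambda\mathbb V^*$ maps onto $X$. Pieri's rule gives part 2. ∎

For a box $b=(r,s)$, let $H_b$ be the infinite hook $\{(i,j):i<r\text{ or }j<s\}$.

**Lemma 5.** Let $b$ be a corner of $\kappa$. Suppose $\alpha\subseteq H_b$ contains a sufficiently large finite part of $H_b$. Then
$$\{\lambda^b:n^\lambda_{\kappa\alpha}\neq0\}=\{\tau:c^\kappa_{\sigma\tau}\ne0\text{ for some }\sigma\ni b\}.$$

*Proof.* We evaluate on the superspace $W=W_1\oplus W_2$, where $W_1=\mathbb C^{r-1|s-1}$ and $W_2$ is even of large dimension. By [BR], each nonzero $S_\lambda W$ is irreducible over $\mathfrak{gl}(W)$, and $S_\sigma W_1\neq0$ exactly when $\sigma\subseteq H_b$.

Let $\mathfrak n=\operatorname{Hom}(W_2,W_1)$. The $\mathfrak n$-invariants of an irreducible module form its component of lowest $W_2$-degree. Thus

$$(S_\lambda W)^{\mathfrak n}=S_{\lambda\cap H_b}W_1\otimes S_{\lambda^b}W_2. \tag{4}$$

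Let $Y$ be a summand of $W^{\otimes m}$ with $m\le|\kappa|$. We claim that the projection
$$(Y\otimes S_\alpha W)^{\mathfrak n}\to Y\otimes S_\alpha W_1$$
is bijective.

For injectivity, take a nonzero invariant and consider its term of lowest $W_2$-degree in the second factor. That term is killed by $\mathfrak n$ acting on the second factor, so by (4) its degree there is zero.

For surjectivity, it suffices to compare dimensions when $Y=W^{\otimes m}$. As $\alpha$ is large, boxes added inside $H_b$ and boxes added outside $H_b$ do not touch during the first $m$ steps. Pieri's rule and (4) then give the dimension
$$\sum_j\binom mj\dim(S_\alpha W_1\otimes W_1^{\otimes j})\dim W_2^{\otimes(m-j)}=\dim(W^{\otimes m}\otimes S_\alpha W_1).$$

The claim also holds with $\alpha/\square$ in place of $\alpha$. Apply it to (3) and expand the first factors along $W_1\oplus W_2$. This gives

$$C_{\kappa,\alpha}(W)^{\mathfrak n}\cong\bigoplus_{\sigma\subseteq\kappa}C_{\sigma,\alpha}(W_1)\otimes S_{\kappa/\sigma}W_2.$$

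If $b\notin\sigma$, then $\sigma\subseteq\alpha$, and $C_{\sigma,\alpha}=0$ by Lemma 4(1). If $b\in\sigma$, then $S_\sigma W_1=0$, so $C_{\sigma,\alpha}(W_1)=S_{\sigma-b}W_1\otimes S_\alpha W_1\neq0$. Comparing $GL(W_2)$-types with (4) finishes the proof. ∎

*Proof of Proposition 3.* Suppose shielding fails at the corner $b$. Choose a large $\alpha\subseteq H_b$ containing $\lambda\cap H_b$. Lemma 5 gives $\tilde\lambda$ with $n^{\tilde\lambda}_{\kappa\alpha}\ne0$ and $\tilde\lambda^b=\lambda^b$. Since $\tilde\lambda\supseteq\alpha$, we have $\tilde\lambda\supseteq\lambda$. By (M), the $U_i$ are dependent for $\lambda$.

Conversely, suppose $n^\lambda_{\kappa\alpha}\ne0$. Then $|\alpha|=|\lambda|-|\kappa|+1>0$, so $\alpha$ has at least two addable boxes. Apply Lemma 4(2) repeatedly, always adding a non-exceptional box $(i,j)$ with $i+j$ minimal.

By Lemma 4(1), the union of the resulting partitions does not contain $\kappa$. Any minimal box of its complement is eventually addable but is never chosen, so it is exceptional at all late stages. Hence there is exactly one such box $b$, it is a corner of $\kappa$, and the union is $H_b$.

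At a late stage, Lemma 5 gives $\tilde\lambda\supseteq\lambda$ and $\sigma\ni b$ with $c^\kappa_{\sigma,\tilde\lambda^b}\ne0$. Since $\lambda^b\subseteq\tilde\lambda^b$, Pieri's rule gives $c^\kappa_{\tilde\sigma,\lambda^b}\ne0$ for some $\tilde\sigma\supseteq\sigma$. So shielding fails. ∎

## 5. Proof of Theorem A

Let $o_l=(r_l+1,s_{l+1}+1)$, for $0\le l\le c$, be the addable boxes of $\kappa$. Here $r_0=s_{c+1}=0$. We need four observations. The first two apply equally to $\mu$ and $U'$.

**(a)** If $\lambda$ contains neither the box below $b_i$ nor the box to its right, then $U_i=U$. This follows by comparing dimensions.

**(b)** There are nonzero subspaces $U^\pm\subseteq U$ such that $U^+\subseteq U_i$ whenever $\lambda$ has no box below $b_i$, and $U^-\subseteq U_i$ whenever $\lambda$ has no box to the right of $b_i$.

Indeed, a skew Specht module contains exactly once the Specht module of the partition with the same column lengths, and likewise for row lengths. Take for $U^+$ and $U^-$ these two constituents of $U$, which is the module of $\lambda/\kappa$ together with an isolated box.

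**(c)** In (A2), $\lambda$ omits $o_i$. In (A3), it omits $o_0$ and $o_c$. Put $\{i,j\}=\{i,i+1\}$ in the first case and $\{i,j\}=\{1,c\}$ in the second. Then the two shielding conditions say exactly that $(U_l)_{l\ne i}$ and $(U_l)_{l\ne j}$ are independent.

Indeed, each operation $T$ eliminates one of the corners $b_i,b_j$. It translates the connected components of the union of $\lambda/\kappa$ and the remaining corners, keeps them separate, and changes all contents by the same amount. By Young's orthogonal form, the remaining maps $\pi_{b_l}$ are unchanged. Now apply Proposition 3.

**(d)** Put $J=\{i\}$ or $J=\{0,c\}$ in the two cases of (c). Suppose $\mu$ contains no $o_l$ with $l\notin J$. Then $U_i'\cap U_j'=0$ if and only if $\mu$ contains the boxes listed in (A2), respectively (A3).

To see this, keep the set of boxes $\mu/\kappa$ and replace $\kappa$ by the smallest partition containing $b_i$ and $b_j$. Then apply Proposition 3 and (1). By (M), the "if" direction holds without the supposition on $\mu$.

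*Sufficiency.* In case (A1) the $U_l$ are independent, and hence so are the $U_l\otimes U_l'$.

In cases (A2) and (A3), (d) gives $U'=U_i'\oplus U_j'\oplus U''$. Project a relation among the $U_l\otimes U_l'$ onto each of these three summands. Each projection omits the $i$-th or the $j$-th term, so it is trivial by (c).

*Necessity.* Colour each $o_l$ with $\lambda$ or $\mu$, so that a box of either colour does not lie in the other partition. The *type* of $b_l$ is the pair of colours of $o_{l-1},o_l$. A partition containing the box to the right of $b_l$ contains $o_{l-1}$. A partition containing the box below $b_l$ contains $o_l$. So (a) and (b) give:

| type of $b_l$ | consequence |
|---|---|
| $\lambda\lambda$ | $U_l'=U'$ |
| $\mu\mu$ | $U_l=U$ |
| $\lambda\mu$ | $U_l\otimes U_l'\supseteq U^+\otimes U'^-$ |
| $\mu\lambda$ | $U_l\otimes U_l'\supseteq U^-\otimes U'^+$ |

Suppose the $U_l\otimes U_l'$ are independent. Then each mixed type occurs at most once, and the types $\lambda\lambda$ and $\mu\mu$ do not both occur. After interchanging $\lambda$ and $\mu$ if necessary, $\mu\mu$ does not occur. Hence the set $J$ of indices coloured $\mu$ has at most one element, or equals $\{0,c\}$ with $c\ge2$.

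If $\bigcap_lU_l'\ne0$, then the $U_l$ are independent, and (A1) holds.

Otherwise there are two corners $b_i,b_j$ of mixed type, and $U_i'\cap U_j'=0$. Then $J$ is as in (d), so $\mu$ contains the required boxes. Since $\bigcap_{l\ne i}U_l'=U_j'\ne0$, the family $(U_l)_{l\ne i}$ is independent. The same holds with $j$ in place of $i$. By (c), either (A2) or (A3) holds. ∎

## 6. Proof of Theorem B

Transpose all diagrams, which amounts to tensoring with the sign character. Then $\theta$ is a union of non-touching rows $\theta_s$, for $s\ge0$, of lengths $a_s=m_{2s+1}$. The row $\theta_s$ lies in row $2s+1$.

Let $\Sigma$ be the set of nonzero parts of $\kappa$. Each $s\in\Sigma$ gives a vertical domino $D_s$ in rows $2s-1,2s$. Put $U_s=U_{D_s}$.

- Call $D_s$ *right-attached* if it touches $\theta_{s-1}$. This happens exactly when $a_{s-1}>0$.
- Call $D_s$ *bottom-attached* if it touches $\theta_s$. This happens exactly when $m_{2s}=0$.

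If $|\Sigma|\le1$, then $I_\lambda$ is rigid and (B1) holds. Assume from now on that $|\Sigma|\ge2$.

### 6.1. Necessity

Suppose the $U_s$ are independent. Then the difference of Frobenius characteristics
$$\chi=\operatorname{ch}U-\sum_s\operatorname{ch}U_s,\qquad \operatorname{ch}U=e_2\prod_sh_{a_s},$$
is a nonnegative combination of Schur functions.

Apply the hook specialization $s_\nu\mapsto s_\nu(1|q)$. It sends a ribbon with $h+1$ rows to $q^h(1+q)$. The ratio $\operatorname{ch}U_s/\operatorname{ch}U$ becomes

$$1,\qquad\frac1{1+q},\qquad\frac q{1+q},\qquad\frac q{(1+q)^2}$$

when $D_s$ is attached on neither side, only on the right, only at the bottom, or on both sides, respectively.

Since $\chi(1|q)$ has nonnegative coefficients, the sum of these ratios is either identically 1 or less than 1 for all $q>0$. Testing $q=1$, $q\to0$ and $q\to\infty$ leaves two possibilities:

- $|\Sigma|=2$, one domino is right-attached, and the other is bottom-attached;
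- $|\Sigma|=3$, and all three dominoes are attached on both sides.

A domino attached on both sides, to rows of lengths $a$ and $b$, forms a ribbon with Schur function

$$\rho_{a,b}=h_{a+1}h_1h_b-h_{a+2}h_b-h_{a+1}h_{b+1}+h_{a+b+2}.$$

In three variables, $\rho_{a,b}=e_3h_ah_{b-1}$.

**Two dominoes.** Let $\Sigma=\{s<t\}$. If $D_t$ is right-attached and $D_s$ is bottom-attached, then $t=s+1$ and (B1) holds.

Suppose (B1) fails. Then $D_s$ is right-attached and $D_t$ is bottom-attached. This forces $s=1$ and $a_0>0$, and all parts of $\lambda$ lie in $\{1,2,3,2t+1\}$. Assume for contradiction that $a_0<a_t$.

If $m_2>0$, then $\chi=s_{(a_0,1,1)}h_{a_1}h_{a_t}-\operatorname{ch}U_t$. In three variables this equals
$$e_3h_{a_1}(h_{a_0-1}h_{a_t}-h_{a_0}h_{a_t-1})=-e_3h_{a_1}s_{(a_t-1,a_0)}.$$

If $m_2=0$, then $t\ge3$ and $\chi=s_{(a_t+1,1)}h_{a_0}h_{a_1}-\rho_{a_0,a_1}h_{a_t}$. Skewing by $e_4$ gives $-h_{a_1-1}s_{(a_t-1,a_0)}$.

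Both outcomes contradict Schur positivity, so (B2) holds.

**Three dominoes.** Here $\Sigma=\{1,2,3\}$ and the set of parts of $\lambda$ is $\{1,3,5,7\}$. Let $\nu$ have exactly four rows. Write $a=(a_0,\dots,a_3)$, and put $h_w=\prod_sh_{w_s}$ for $w\in\mathbb Z^4$.

By [BR], $s_\nu(x_0,\dots,x_3|y)=s_{\nu-(1^4)}(x)\prod_{s=0}^3(x_s+y)$. Divide by $\prod_{s\le2}(1+y/x_s)$ and take the coefficient of $x^ay^2$. This gives

$$\Big\langle s_\nu,\ e_2h_a-\sum_{s\le2}h_1h_{a+\epsilon_s}+\sum_{s\le t\le2}h_{a+\epsilon_s+\epsilon_t}\Big\rangle=0.$$

Products of three $h$'s are orthogonal to $s_\nu$. Substituting the formula for $\rho$ therefore gives

$$\langle s_\nu,\chi\rangle=\langle s_\nu,\ h_{a+\epsilon_2+\epsilon_3}-h_{a+\epsilon_0+\epsilon_2}\rangle.$$

If $a_0<a_3$, this equals $-\langle s_\nu,h_{a_1}h_{a_2+1}s_{(a_3,a_0+1)}\rangle$, which is negative for some four-row $\nu$. So (B3) holds.

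### 6.2. A model for the subspaces

Apply Schur–Weyl duality with a space $E$ of large dimension. Then $U=\Lambda^2E\otimes\bigotimes_sS^{a_s}E$. We view this as the space of 2-forms in odd variables $\xi_j$ whose coefficients are polynomials of degree $a_s$ in vector variables $x_s$. Put

$$d_s=\sum_j\xi_j\frac{\partial}{\partial x_{s,j}},\qquad\iota_s=\sum_jx_{s,j}\frac{\partial}{\partial\xi_j},\qquad P_{st}=\sum_jx_{s,j}\frac\partial{\partial x_{t,j}}.$$

The $d$'s anticommute, and so do the $\iota$'s. The operators $d_s$ and $\iota_s$ are adjoint for the Fock inner product. On $p$-forms,

$$\iota_sd_t+d_t\iota_s=P_{st}+p\,\delta_{st}. \tag{5}$$

Let $c_s$ be the content of the first box of $\theta_s$, and put
$$R_s(z)=d_s\iota_s+c_s-1-z.$$
Let $z_s$ be the content of the top box of $D_s$. If $D_s$ is right-attached then $z_s=c_{s-1}-1$. If it is bottom-attached then $z_s=c_s+a_s+1$. In these two cases respectively, we have on $U$

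$$R_{s-1}(z_s)=d_{s-1}\iota_{s-1},\qquad R_s(z_s)=-\iota_sd_s. \tag{6}$$

**Lemma 6.** For any ordering $t_1,\dots,t_n$ of the nonempty rows, the model can be chosen so that $U_s=\operatorname{im}R_{t_1}(z_s)\cdots R_{t_n}(z_s)$ for all $s\in\Sigma$.

*Proof.* This is the fusion procedure [Ch]. Write $\times$ for parabolic induction of degenerate affine Hecke algebras. Since the rows do not touch, $[\theta]\cong[\theta_{t_1}]\times\dots\times[\theta_{t_n}]$. The operator $R_t(z_s)$ is the fused Yang $R$-matrix, that is, the intertwiner $[D_s]\times[\theta_t]\to[\theta_t]\times[D_s]$.

So $R_{t_n}(z_s)\cdots R_{t_1}(z_s)$ is a homomorphism $[D_s]\times[\theta]\to[\theta]\times[D_s]$. All contents of $D_s\cup\theta$ are distinct. Hence this homomorphism is nonzero, as its diagonal coefficient on $\xi_1\xi_2\prod_tx_{t,3}^{a_t}$ is $\prod_t(c_t+1-z_s)$.

Distinctness of contents also implies that both induced modules have one-dimensional weight spaces. Thus $[D_s\cup\theta]$ occurs once in each, as the head of the first and the socle of the second. The kernel of the homomorphism is therefore $\ker\pi_{D_s}$. Take orthogonal complements and use that each $R_t$ is self-adjoint. ∎

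We also need to compare 2-forms with 1-forms. Let $Q$ and $Q'$ be the sums of the transpositions of the first, respectively second, factor of $E\otimes E$ with the factors of $S^{a_s}E$. On $\Lambda^2E\otimes S^{a_s}E$ one has $QQ'=-Q'$. With $u=c_s-z$, it follows that
$$(u+1+Q)(u+Q')=u(u+1+Q+Q')=uR_s(z).$$
The operator $u+1+Q$ is $R_s(z-1)$ acting on 1-forms. Operators involving different $s$ and different factors of $E\otimes E$ commute. So, for an ordered product over any set of rows with all $c_s\ne z$,

$$\operatorname{im}\Big(\prod R_s(z)\text{ on 2-forms}\Big)\subseteq E\otimes\operatorname{im}\Big(\prod R_s(z-1)\text{ on 1-forms}\Big). \tag{7}$$

### 6.3. Sufficiency of (B1) and (B2)

In case (B1) we have $\Sigma=\{s-1,s\}$, and both dominoes touch $\theta_{s-1}$. Put this row first. By (6), $U_s\subseteq\ker d_{s-1}$ and $U_{s-1}\subseteq\ker\iota_{s-1}$. These kernels meet trivially by (5).

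Case (B2) follows from the next lemma.

**Lemma 7.** Let $t\ge2$. If $D_1$ is right-attached, $D_t$ is bottom-attached, and $a_0\ge a_t$, then $U_1\cap U_t=0$.

*Proof.* Begin the ordering with $0,t$. Then $U_1\subseteq\ker d_0$ and $U_t\subseteq R_0(z_t)\ker\iota_t$. The operator $R_0(z_t)$ is invertible, since $z_t<c_0-1$, and it preserves $\ker d_0$. It therefore suffices to show that $d_0\omega=\iota_t\omega=0$ implies $\omega=0$.

By (5), $P_{t0}\omega=0$. Apply $\mathfrak{sl}_2$-theory to $P_{t0},P_{0t}$. If $a_0>a_t$, then $\omega=0$. If $a_0=a_t$, then also $P_{0t}\omega=0$. In that case $\iota_0=[P_{0t},\iota_t]$ kills $\omega$, and (5) gives $\omega=0$. ∎

### 6.4. Sufficiency of (B3)

Here $c_{s-1}=c_s+a_s+2$ for $s=1,2,3$, and $a_0\ge a_3$. Use the ordering $1,2,0,3$, and suppose $u_1+u_2+u_3=0$ with $u_s\in U_s$. By (6) there are 1-forms $\eta_s$ with

$$u_1=R_1(z_1)R_2(z_1)d_0\eta_1,\qquad u_2=d_1\eta_2,\qquad u_3=R_1(z_3)d_2\eta_3,\qquad\eta_2\in\operatorname{im}\iota_1\iota_2.$$

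Put $w=\iota_1u_2=(a_1+2)\eta_2$, so that $\iota_1w=\iota_2w=0$. We show that $w=0$. Then $u_2=0$, and Lemma 7 gives $u_1=u_3=0$.

**Step 1: an equation for $w$.** By (6), $\iota_1u_1=0$. So $w=-\iota_1u_3$ is a multiple of $\iota_1\tilde u$ for some $\tilde u\in\operatorname{im}R_2(z_3)R_0(z_3)R_3(z_3)$. These three operators do not involve $x_1$. By (7), $w$ lies in the image of

$$R_2(z_3-1)R_0(z_3-1)R_3(z_3-1)=(d_2\iota_2+1)(d_0\iota_0+a_1+a_2+5)(-\iota_3d_3).$$

The first factor is invertible and fixes $w$. On these 1-forms $(d_0\iota_0)^2=(a_0+1)d_0\iota_0$. So the inverse of the second factor is proportional to $K-d_0\iota_0$, where $K=a_0+a_1+a_2+6$. With $\Omega=\sum_{l\le2}d_l\iota_l$, we obtain

$$\iota_3(K-\Omega)w=0. \tag{8}$$

**Step 2: the types occurring in $w$.** Let $GL(E)$ act on the variables $\xi,x_0,x_1,x_2$ only. The *type* of a form is its highest weight for this action, which commutes with $d_l$ and $\iota_l$ for $l\le2$. Let $\Pi$ be the projection onto the types with at least four rows. It kills all functions, so $\iota_l\Pi=0$ on 1-forms for $l\le2$.

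Suppose $\sum_{l\le2}d_l\zeta_l=0$ for 1-forms $\zeta_l\in\operatorname{im}\Pi$. Applying $\iota_m$ gives $\zeta_m+\sum_lP_{ml}\zeta_l=0$. Pairing with $\zeta_m$ and summing over $m\le2$ gives

$$\sum_m\|\zeta_m\|^2+\sum_j\Big\|\sum_l\frac{\partial\zeta_l}{\partial x_{l,j}}\Big\|^2=0.$$

So all $\zeta_l$ vanish.

Apply this to $\Pi(u_1+u_2+u_3)=0$. There $\zeta_0$ is a nonzero multiple of $\Pi\eta_1$, so $\Pi\eta_1=0$. Then $\zeta_2$ is a nonzero multiple of $\Pi\eta_3$, so $\Pi\eta_3=0$. Finally $\zeta_1=\Pi\eta_2=0$. Thus all types in $w$ have at most three rows.

**Step 3: reduction to $\mathfrak{sl}_2$.** Consider 1-forms of type $\sigma$ whose coefficients have type $\sigma^-$. On them $\Omega-3$ is a Jucys–Murphy element. So $\Omega$ acts by $3+\operatorname{ct}(\sigma/\sigma^-)$, where $\operatorname{ct}$ denotes content. This is positive if $\sigma$ has at most three rows.

On types $\sigma$ with at most three rows and $|\sigma|\le K-4$, define an operator $\Gamma$ as multiplication by the positive number

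$$\prod_{b\in\sigma}\frac{K-3-\operatorname{ct}(b)}{3+\operatorname{ct}(b)}.$$

This range includes the types in $w$, which have size $K-4$. The operator $\iota_3$ turns a 1-form with coefficients of type $\sigma^-$ into a function of type $\sigma^-$. Hence $\Gamma\iota_3(K-\Omega)w=\iota_3\Omega\Gamma w$.

Since $\Gamma$ commutes with $\iota_1$ and $\iota_2$, we have $\Omega\Gamma w=d_0\iota_0\Gamma w$. Equations (8) and (5) now give

$$0=\iota_3d_0\iota_0\Gamma w=P_{30}\,\iota_0\Gamma w.$$

The function $\iota_0\Gamma w$ has degree $a_0+1$ in $x_0$ and degree $a_3<a_0+1$ in $x_3$. By $\mathfrak{sl}_2$-theory, $P_{30}$ is injective in these degrees. So $\iota_0\Gamma w=0$, whence $\Omega\Gamma w=0$ and $w=0$. This completes the proof of Theorem B. ∎
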